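\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\h{\mathfrak{h}}
\newcommand\m{\mathfrak{m}}
\newcommand\Ocat{\mathcal{O}}
\newcommand\Leaf{\mathcal{L}}
\newcommand\D{\mathbb{D}}
\newcommand\V{\mathbb{V}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\RHom{\operatorname{RHom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\op{\mathrm{op}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Projective objects in categories $\Ocat$]{On projective objects in categories $\Ocat$ for symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
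\begin{document}
\begin{abstract}
Consider the category $\Ocat$ for a quantization of a conical symplectic singularity $X$
and a Hamiltonian $\C^\times$-action with a single fixed point. We prove that the projective cover
of a simple module $L$ has injective dimension $\dim X-2\operatorname{GKdim}L$. We also prove that
Irving's description of the projective-injective modules and Soergel's double centralizer theorem
hold in this generality, and that the category is Auslander--Gorenstein. The variety $X$ need not
have a symplectic resolution, and the quantization is arbitrary.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we extend the basic structure theorems on projective modules in the
Bernstein--Gelfand--Gelfand category $\Ocat$ to quantized conical symplectic singularities.

We work over $\C$. Let $X$ be a conical symplectic singularity of dimension $2n>0$.
So $X$ is an affine variety with symplectic singularities in the sense of \cite{B}, the algebra $\C[X]$
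is positively graded, and the Poisson bracket has negative degree. Let $A$ be a filtered quantization of $\C[X]$.
Suppose that $A$ has a grading $A=\bigoplus_{k\in\Z}A^k$ that is compatible with the filtration
and is {\it inner}: there is $h\in A^0$ with $[h,a]=ka$ for $a\in A^k$. This grading
gives an action $\nu$ of $\C^\times$ on $X$. We assume that $X^\nu=\{0\}$.
The category $\Ocat=\Ocat(A)$ consists of the left $A$-modules $M$ such that
\begin{enumerate}
\item $M$ is finitely generated,
\item every vector of $M$ is annihilated by $A^k$ for all $k\gg 0$.
\end{enumerate}
Examples of suitable $X$ include the normalized closures of nilpotent orbits, the slices between spherical
orbits in affine Grassmannians, and the quotients $(\h\oplus\h^*)/W$ for complex reflection groups $W$.

We will see that $\Ocat$ is equivalent to the category of finite dimensional modules over a
finite dimensional basic algebra $\Lambda\neq 0$. For a simple object $L$ we write $P(L)$ and $I(L)$ for its
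projective cover and its injective hull. For a nonzero $M\in\Ocat$ let $d(M)$ be
the Gelfand--Kirillov dimension of $M$. It does not exceed $n$, and we put
$$c(M):=n-d(M).$$

Three facts about projective modules are known for a semisimple Lie algebra. Irving, \cite{I}, proved
that $P(L)$ is injective exactly when $L$ has the largest possible dimension $d(L)$.
Soergel, \cite{So}, proved that the functor represented by the projective-injective modules is fully faithful
on projectives, see \cite{St} for the parabolic case. Mazorchuk conjectured in \cite{M1}, and proved in \cite{M2},
that the projective dimension of $I(L)$ in a regular block is twice a value of Lusztig's $\mathbf{a}$-function.
This value is $c(L)$. The problem we solve is whether these facts hold for all $X$ and $A$ as above.

\begin{Thm}\label{Thm:centralizer}
\begin{enumerate}
\item For a simple $L\in\Ocat$ the following are equivalent: $d(L)=n$; $P(L)$ is injective;
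$I(L)$ is projective; $L$ embeds into a projective object.
\item Let $\Pi$ be the direct sum of the modules $P(L)$ with $d(L)=n$. Then $H:=\End_A(\Pi)^{\op}$ is a nonzero Frobenius algebra.
\item The functor $\V:=\Hom_A(\Pi,\bullet)$ from $\Ocat$ to $H$-modules is fully faithful on projective objects.
More precisely, let $\kappa$ be the smallest nonzero value of $c(L)$, or $\infty$ if there is none. Then
$\Ext^i_\Ocat(M,P)\xrightarrow{\sim}\Ext^i_H(\V M,\V P)$ for all $M\in \Ocat$, all projective $P$ and all $i\leqslant 2\kappa-2$.
\end{enumerate}
\end{Thm}

We deduce this from the following more precise statement.

\begin{Thm}\label{Thm:main}
\begin{enumerate}
\item $\Ext^i_\Ocat(M,N)=\Ext^i_A(M,N)$ for all $M,N\in\Ocat$ and all $i$.
\item If $\Ext^i_\Ocat(M,P(L))\neq 0$, then $2c(M)\leqslant i\leqslant 2c(L)$.
For every $M\neq 0$ there is $L$ with $\Ext^{2c(M)}_\Ocat(M,P(L))\neq 0$.
\item The injective dimension of $P(L)$ and the projective dimension of $I(L)$ in $\Ocat$ are both equal to $2c(L)$.
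\item The algebra $\Lambda$ is Auslander--Gorenstein: it has finite injective dimension on both sides, and the
$i$th term of its minimal injective resolution has projective dimension at most $i$, for all $i\geqslant 0$.
\end{enumerate}
\end{Thm}

In particular, the numbers $c(L)$ depend only on the abelian category $\Ocat$. Also,
the global dimension of $\Ocat$ equals $2\max_L c(L)$ whenever it is finite.
Both theorems hold, with the same proof, for the category $\Ocat$ of any rational Cherednik algebra.

Let us describe other earlier work. For Lie algebras, Mazorchuk's formula was extended to parabolic and singular
blocks in \cite{CM}, and the Auslander condition was proved in \cite{KMM}. For rational Cherednik algebras
the double centralizer theorem and the description of projective-injective objects are in \cite{GGOR},
and (1) of Theorem \ref{Thm:main} is in \cite{E}. Webster, \cite{W}, proved a double centralizer theorem
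for tensor product algebras. By \cite{KTWWY}, these describe integral categories $\Ocat$ for simply laced affine Grassmannian slices.

The closest general results concern the case when $X$ has a symplectic resolution and the quantization
parameter is sufficiently generic. Then $\Ocat$ is a highest weight category and (1) of Theorem \ref{Thm:main} holds,
see \cite{BLPW} and Losev's appendix to that paper. Moreover, the functor $\RHom_A(\bullet,A)[n]$ is a Ringel
duality, \cite{L2}, as it is for Cherednik algebras, \cite{GGOR}. In those cases one can extract
our theorems from this fact together with the perversity of the duality, for which see \cite{L1}.
Subsection \ref{SS_inequality} below follows that pattern.

In general $\Ocat$ has no highest weight structure and its global dimension can be infinite. For instance, for
the singular central reduction of $U(\mathfrak{sl}_2)$ one gets $\Lambda=\C[t]/(t^2)$. Our replacement for standard objects
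is a comparison of $\Ocat$ with the category $\Ocat^-$ attached to the opposite grading.
We bound the extensions from projective objects of $\Ocat$ to a graded module $N$ by local cohomology
of $\gr N$. For $N\in\Ocat^-$ this bound grows too slowly to leave room for large simple modules.

One natural question is not settled here. For parabolic blocks of the classical category $\Ocat$ the algebra $H$
is symmetric, \cite{MS}. In general we only prove that it is Frobenius.

Here is the plan of the paper. Section \ref{S_prelim} fixes the setting and collects the facts we need
about local cohomology, the category $\Ocat$ and two dualities. In Section \ref{S_proj} we construct the projective objects,
first as complexes, and prove the bound mentioned above. In Section \ref{S_proofs} we compare
$\Ocat$ with $\Ocat^-$ and prove the two theorems.

\section{Preliminaries}\label{S_prelim}
\subsection{The setting}\label{SS_setting}
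We will prove Theorems \ref{Thm:centralizer} and \ref{Thm:main} under the following assumptions.
\begin{itemize}
\item[(A1)] $R=\bigoplus_{j\geqslant 0}R_j$ is a finitely generated commutative Gorenstein domain of dimension $2n>0$
with $R_0=\C$. It has a second, compatible, grading $R=\bigoplus_{k\in \Z}R^k$. The zero loci
$X^+$ of $R^{>0}$ and $X^-$ of $R^{<0}$ in $X:=\Spec R$ satisfy $X^+\cap X^-=\{0\}$ and $\dim X^\pm\leqslant n$.
\item[(A2)] $\bar A$ is a bigraded algebra containing $R$ as a central bigraded subalgebra. It is a finitely generated
maximal Cohen--Macaulay $R$-module, and $\Hom_R(\bar A,R)$ is isomorphic to $\bar A$ both as a left and as a right $\bar A$-module.
\item[(A3)] $A=\bigoplus_{k\in\Z} A^k$ is an algebra with an exhaustive $\Z_{\geqslant 0}$-filtration by graded subspaces
such that $\gr A=\bar A$. There is $h\in A^0$ with $[h,a]=ka$ for $a\in A^k$.
\end{itemize}

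From now on the word ``graded'' refers to the grading written with upper indices. Good filtrations on graded
modules are always chosen to consist of graded subspaces. The {\it support} of a finitely generated $A$-module $M$ is the support of
$\gr M$ in $X$. Its dimension is $d(M)$. We write $\m\subset R$ for the ideal of $0$.

The assumptions are preserved if we replace $(A,h)$ with $(A^{\op},-h)$ and keep the grading.
They are also preserved if we reverse the grading and replace $h$ with $-h$. We write
$\Ocat^-(A)$ for the category $\Ocat$ defined by the reversed grading.
So anything proved for $\Ocat(A)$ applies to $\Ocat(A^{\op})$, $\Ocat^-(A)$ and $\Ocat^-(A^{\op})$.

\begin{Lem}\label{Lem:setting}
The algebras $A$ from the Introduction satisfy (A1)--(A3) with $\bar A=R=\C[X]$.
\end{Lem}
\begin{proof}
The variety $X$ is Gorenstein by \cite{B}, and $X^+\cap X^-=X^\nu$. It remains to bound $\dim X^\pm$.
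By \cite{K}, Theorems 2.3 and 2.5, $X$ has finitely many symplectic leaves, and the normalization of the closure
of each leaf has symplectic singularities. Let $\Leaf$ be a leaf. Choose a projective resolution $Y$ of $\overline{\Leaf}$
that is an isomorphism over $\Leaf$ and is equivariant for both $\nu$ and the contracting action.
The symplectic form of $\Leaf$ extends to a regular $2$-form $\omega$ on $Y$. This form is $\nu$-invariant
and has nonzero weight for the contracting action.

The variety $Y^\nu$ lies over $0$, so it is smooth and projective. A connected group acts trivially on
the regular $2$-forms of a smooth projective variety. Hence $\omega|_{Y^\nu}=0$.
Every point of $X^\pm$ has a limit under $\nu$ in one of the two directions, and by properness so do its preimages in $Y$.
Thus $X^\pm\cap\Leaf$ lies in a finite union of Bia{\l}ynicki-Birula strata $Z\subset Y$.
The action of $\nu$ or $\nu^{-1}$ on $Z$ extends to a morphism $\C\times Z\rightarrow Z$ that sends $\{0\}\times Z$ to $Y^\nu$.
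So the invariant form $\omega|_Z$ is pulled back from $Y^\nu$ and vanishes. Therefore $Z\cap \Leaf$ is isotropic
in $\Leaf$ and has dimension at most $n$.
\end{proof}

The rational Cherednik algebra $H_c(W,\h)$ also satisfies (A1)--(A3). Here $\bar A=\C[\h\oplus\h^*]\#W$,
$R=\C[\h]^W\otimes\C[\h^*]^W$, $n=\dim\h$, and $h$ is the negative of the Euler element.

\subsection{Local cohomology}\label{SS_local}
This subsection only involves $R$ and $\bar A$. Set $S:=R^{\geqslant 0}$ and $\bar B:=\bar A^{\geqslant 0}$.
The algebra $S$ is finitely generated. For a finitely generated graded $R$-module $F$ the $S$-module $F^{\geqslant 0}$ is
finitely generated. To see both claims, take the degree $0$ parts of $R[t]$ and $F[t]$, where $\deg t=-1$.
In particular, $\bar B$ is finite over $S$.

\begin{Lem}\label{Lem:local}
Let $F$ be a nonzero finitely generated bigraded $R$-module.
\begin{enumerate}
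\item If $F$ is supported on $X^+$ (resp., on $X^-$), then the spaces $F^k$ are finite dimensional and vanish for $k\gg0$
(resp., for $k\ll0$). For $r\gg 0$ the sum $\sum_{|k|\leqslant r}\dim F^k$ lies between two positive multiples of $r^{\dim F}$.
\item $H^i_{X^+}(F)=0$ for $i>n$. If $F$ is maximal Cohen--Macaulay, then $H^i_{X^+}(F)\neq 0$ exactly for $i=n$.
\item If $F$ is supported on $X^-$, then $H^i_{X^+}(F)=0$ for $i>\dim F$, and
$$\sum_{|k|\leqslant r}\dim H^i_{X^+}(F)^k=O(r^i).$$
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $X^+\cap X^-=\{0\}$, the reduced algebra $\C[X^+]$ is non-positively graded with degree zero part $\C$.
A module supported on $X^+$ has a finite filtration by graded $\C[X^+]$-modules, and the claim follows from the usual
theory of Hilbert functions. The case of $X^-$ is the same.

(2) First we check that the fibers of the projective morphism $\Proj S\rightarrow \Spec R^0$ have dimension at most $n-1$.
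Set $\m_0:=\m\cap R^0$. The kernel of the surjection $S\rightarrow R/RR^{<0}$ is spanned by the products $ab$ with
$a\in R^i$, $b\in R^{-j}$, $i\geqslant j>0$. We have $(ab)^i=(a^jb^i)a^{i-j}\in \m_0S$.
So $\dim S/\m_0S\leqslant \dim X^-\leqslant n$, which gives the bound for the fiber over $\m_0$.
The locus in $\Spec R^0$ where the bound fails is closed and stable under the contracting action. It does not contain $\m_0$, so it is empty.

The natural morphism $X\setminus X^+\rightarrow\Proj S$ is affine. It follows that $H^i(X\setminus X^+,F)=0$ for $i\geqslant n$.
Hence $H^i_{X^+}(F)=0$ for $i>n$. If $F$ is maximal Cohen--Macaulay, then its first nonzero local cohomology
is in degree $2n-\dim X^+\geqslant n$. This proves (2).

(3) As $X^+\cap X^-=\{0\}$, we have $H^i_{X^+}(F)=H^i_\m(F)$, which vanishes for $i>\dim F$. By local duality, see \cite{BH},
Sections 3.5 and 3.6, this is the bigraded dual of $\Ext^{2n-i}_R(F,R)$, up to a shift of the gradings. The latter module is supported
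on $X^-$. It has dimension at most $i$ because $R$ is Gorenstein. Now apply (1).
\end{proof}

The stabilization argument in the next lemma is familiar from noncommutative projective geometry, compare with \cite{AZ}, Section 3.

\begin{Lem}\label{Lem:stable}
Let $F$ be a finitely generated graded $\bar A$-module, and fix $i,k$. Then for $m\gg0$ we have
$\Ext^i_{\bar B}(\bar B/\bar B^{\geqslant m},F)^k\cong H^i_{X^+}(F)^k$.
\end{Lem}
\begin{proof}
The ideals $\bar B^{\geqslant m}$ are cofinal with the ideals $(S^{>0})^j\bar B$. So the functors
$\varinjlim_m\Ext^i_{\bar B}(\bar B/\bar B^{\geqslant m},\bullet)$ are the derived functors of $S^{>0}$-torsion on $\bar B$-modules.
An injective $\bar B$-module is a direct summand of a direct sum of modules $\Hom_S(\bar B,E)$, where $E$ is an indecomposable
injective $S$-module. Such a module either is $S^{>0}$-torsion or has an element of $S^{>0}$ acting invertibly.
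In both cases its higher local cohomology with respect to $S^{>0}$ vanishes. Therefore
$$\varinjlim_m\Ext^i_{\bar B}(\bar B/\bar B^{\geqslant m},F)=H^i_{S^{>0}}(F)=H^i_{X^+}(F).$$

It remains to show that the direct system stabilizes in degree $k$. View $\bar A^0$ as $\bar B/\bar B^{\geqslant 1}$.
The $S$-module $\Ext^q_{\bar B}(\bar A^0,F^{\geqslant 0})$ is finitely generated and killed by $S^{>0}$, so it lives in finitely many degrees.
The module $\Ext^q_{\bar B}(\bar A^0,F/F^{\geqslant 0})$ lives in negative degrees, since $\bar A^0$ has a free resolution
with generators in non-negative degrees. So there is $b$ such that $\Ext^q_{\bar B}(\bar A^0,F)$ lives in degrees $\leqslant b$ for all $q\leqslant i$.
The kernel of $\bar B/\bar B^{\geqslant m+1}\rightarrow\bar B/\bar B^{\geqslant m}$ is the $\bar A^0$-module $\bar A^m$ placed in degree $m$.
The spectral sequence
$$\Ext^p_{\bar A^0}(\bar A^m,\Ext^q_{\bar B}(\bar A^0,F))\Rightarrow\Ext^{p+q}_{\bar B}(\bar A^m,F)$$
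shows that $\Ext^j_{\bar B}(\bar A^m,F)^k=0$ for $j\leqslant i$ and $m>b-k$. The claim follows.
\end{proof}

\subsection{The category $\Ocat$}\label{SS_O}
For an $A$-module $M$ and $s\in\C$ let $M_s$ be the generalized eigenspace of $h$ with eigenvalue $s$.
We call $s$ a {\it weight} of $M$ if $M_s\neq0$.

On a graded $A$-module $M$ define an operator $\theta=\theta_M$ by $\theta v:=hv-kv$ for $v\in M^k$.
It is $A$-linear by (A3). For a homomorphism $\varphi:M\rightarrow N$ of degree $k$ we have $\varphi\theta_M-\theta_N\varphi=k\varphi$.
In particular, $\theta$ acts on any complex of graded modules by a chain map.
Applying the identity to a graded free resolution of a finitely generated module $M$, we get
\begin{equation}\label{eq:theta}
\theta_M-\theta_N=k\quad\text{on}\quad \Ext^i_A(M,N)^k.
\end{equation}

The next lemma is standard, compare with \cite{GGOR}, \cite{BLPW}.

\begin{Lem}\label{Lem:O}
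\begin{enumerate}
\item A finitely generated graded $A$-module supported on $X^+$ lies in $\Ocat$.
\item Any $M\in\Ocat$ is supported on $X^+$ and is the direct sum of the spaces $M_s$. These spaces are finite dimensional.
\item There is a finite set $\Sigma\subset\C$ such that the weights of all objects of $\Ocat$ lie in $\Sigma-\Z_{\geqslant0}$.
\item $\Ocat$ is a Serre subcategory of the category of $A$-modules. It has finitely many simple objects, and all objects have finite length.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) follows from (1) of Lemma \ref{Lem:local}. In particular, for $m\geqslant 1$ the graded module $Q_m:=A/AA^{\geqslant m}$ lies in $\Ocat$ and has
finite dimensional graded components. It is generated by $Q_m^0$, so $\theta$ satisfies a polynomial equation on $Q_m$.
This gives (2) for $Q_m$. Any $M\in\Ocat$ is a quotient of a finite sum of modules $Q_m$, so (2) holds for $M$.

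Let $\Sigma$ be the set of eigenvalues of $h$ on $Q_1^0$. Take a nonzero $v\in M_s$ and the largest $k\geqslant 0$ with $A^kv\neq0$.
A nonzero vector in $A^kv$ is killed by $A^{>0}$, so it is the image of $1$ under a homomorphism $Q_1\rightarrow M$.
Hence $s+k\in\Sigma$. This proves (3). It also shows that the exact functor $M\mapsto\bigoplus_{s\in\Sigma}M_s$ kills no nonzero object,
and that every simple object is a quotient of $Q_1$. The finiteness claims in (4) follow. Finally, $h$ acts locally finitely on an
extension of two objects of $\Ocat$, with weights in $\Sigma-\Z_{\geqslant 0}$. So the extension lies in $\Ocat$.
\end{proof}

Let $\Ocat_s$ be the category of graded modules that lie in $\Ocat$ and on which $\theta-s$ is nilpotent.
For $M\in\Ocat_s$ we have $M^k=M_{s+k}$. Conversely, this formula turns any $M\in\Ocat$ with weights in $s+\Z$ into an object
of $\Ocat_s$, and every object of $\Ocat$ is a finite direct sum of modules of this kind. We define $\Ocat^-_s$ in the same way, using
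the original grading of $A$ and the original $h$. By (\ref{eq:theta}),
\begin{equation}\label{eq:degree}
\Ext^i_A(M,N)^k=0\ \text{ for } k\neq s-t,\quad\text{if } M\in\Ocat_s \text{ and } N\in\Ocat_t\text{ or }N\in\Ocat^-_t.
\end{equation}

\subsection{Two dualities}\label{SS_dualities}
For $M\in\Ocat$ consider the right $A$-module $M^\vee:=\bigoplus_s M_s^*$. It has finite length, and each of its vectors is
killed by $A^k$ for $k\ll0$. So we get an exact anti-equivalence $\bullet^\vee:\Ocat(A)\rightarrow\Ocat^-(A^{\op})$.
By (1) of Lemma \ref{Lem:local}, the number $d(M)$ is determined by the dimensions of the weight spaces. Hence $d(M^\vee)=d(M)$.

\begin{Lem}\label{Lem:Tor}
For $M,N\in\Ocat$ we have $\Ext^i_A(M,N)\cong\Tor_i^A(N^\vee,M)^*$.
\end{Lem}
\begin{proof}
We may assume that $M\in\Ocat_s$, $N\in\Ocat_t$. Let $G_\bullet$ be a resolution of $M$ by graded free modules of finite rank. Then
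$$(N^\vee\otimes_AG_\bullet)^*=\Hom_A(G_\bullet,\prod_kN^k)=\prod_k\Hom_A(G_\bullet,N)^k.$$
The $i$th cohomology of this complex is $\prod_k\Ext^i_A(M,N)^k$. By (\ref{eq:degree}), at most one factor is nonzero.
\end{proof}

The second duality is $\D:=\RHom_A(\bullet,A)[n]$. We use the same letter for the analogous functor on right modules.

\begin{Lem}\label{Lem:D}
\begin{enumerate}
\item The functor $\D$ is an anti-equivalence between the derived categories of complexes of left and of right $A$-modules with finitely
generated cohomology, and $\D\D\cong\operatorname{id}$.
\item For $M\in\Ocat(A)$ we have $H^a(\D M)\in\Ocat(A^{\op})$. If this module is nonzero, then
$$c(M)\leqslant a\leqslant c(H^a(\D M)).$$
\end{enumerate}
\end{Lem}
\begin{proof}
Let $M$ be a finitely generated $A$-module with a good filtration. Then $\Ext^j_A(M,A)$ has a good filtration whose associated graded
is a subquotient of $\Ext^j_{\bar A}(\gr M,\bar A)$, see, e.g., \cite{Bj}. By (A2), the latter is isomorphic to $\Ext^j_R(\gr M,R)$ as an $R$-module.
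Since $R$ is Gorenstein, this module vanishes unless $2n-d(M)\leqslant j\leqslant 2n$. Its support lies in that of $M$ and has dimension at most $2n-j$.

So $A$ has finite injective dimension as a left module and, similarly, as a right module. This implies (1), with no boundedness
restrictions on the complexes. If $M\in\Ocat$, then we can choose a grading on $M$. The module $H^a(\D M)=\Ext^{n+a}_A(M,A)$ is then graded and
supported on $X^+$, so it lies in $\Ocat(A^{\op})$. The inequalities in (2) are the bounds above for $j=n+a$.
\end{proof}

\section{Projective objects}\label{S_proj}
\subsection{Complexes $C_s$}\label{SS_complexes}
Here we construct complexes that represent the functors $M\mapsto M_s$ in the derived category of $A$-modules.
Later we will show that they are modules.

Set $B:=A^{\geqslant0}$, so that $\gr B=\bar B$, and $W_m:=B/B^{\geqslant m}$ for $m\geqslant1$. Choose a resolution $F_\bullet$ of $W_m$ by
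filtered graded free $B$-modules of finite rank such that $\gr F_\bullet$ is a resolution of $\bar B/\bar B^{\geqslant m}$. Put
$$K_m:=A\otimes_B^LW_m=A\otimes_BF_\bullet.$$
This complex lives in non-positive cohomological degrees. The module $\gr H^{-i}(K_m)$ is a subquotient of
$\Tor_i^{\bar B}(\bar A,\bar B/\bar B^{\geqslant m})$, and so is killed by $S^{\geqslant m}$. By (1) of Lemma \ref{Lem:O}, $H^{-i}(K_m)\in\Ocat$.
In particular, $\theta$ satisfies a polynomial equation on each $H^{-i}(K_m)$.

Let $K_{m,s}$ be the localization of the complex of $\C[\theta]$-modules $K_m$ at the maximal ideal $(\theta-s)$.
Its cohomology modules are the generalized $s$-eigenspaces of $\theta$ in those of $K_m$, so they lie in $\Ocat_s$.
The natural map $K_m\rightarrow\prod_sK_{m,s}$, where the product is taken in each degree, is a quasi-isomorphism.
So any finite sum of distinct complexes $K_{m,s}$ is a direct summand of $K_m$ in the derived category of graded $A$-modules.

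By (3) of Lemma \ref{Lem:O}, there is $m(s)\geqslant1$ such that $M^k=0$ for all $M\in\Ocat_s$ and all $k\geqslant m(s)$.

\begin{Lem}\label{Lem:represent}
Let $m\geqslant m(s)$. Then $\RHom_A(K_{m,s},M)^0\cong M^0$ naturally in $M\in\Ocat_s$. The morphism $K_{m+1,s}\rightarrow K_{m,s}$
is a quasi-isomorphism.
\end{Lem}
\begin{proof}
The operator $\theta-s$ is invertible on $\prod_{t\neq s}K_{m,t}$ and nilpotent on $M$. Therefore
$$\RHom_A(K_{m,s},M)^0=\RHom_A(K_m,M)^0=\RHom_B(W_m,M)^0.$$
The $B$-module $B^{\geqslant m}$ has a free resolution with generators in degrees $\geqslant m$, and $M$ vanishes in these degrees.
So $\RHom_B(B^{\geqslant m},M)^0=0$, and the right hand side is $\Hom_B(B,M)^0=M^0$.

These identifications are compatible with $W_{m+1}\rightarrow W_m$. So the cone $K$ of $K_{m+1,s}\rightarrow K_{m,s}$ satisfies
$\RHom_A(K,M)^0=0$ for all $M\in\Ocat_s$. If $K$ were not acyclic, this would fail for $M$ equal to its top cohomology.
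\end{proof}

We write $C_s$ for the complex $K_{m,s}$ with $m\geqslant m(s)$.

\subsection{A bound on extensions}\label{SS_bound}
The following proposition is our main tool.

\begin{Prop}\label{Prop:bound}
Let $N$ be a finitely generated graded $A$-module with a good filtration. Then, for all $s,i,k$,
$$\dim\Ext^i_A(C_s,N)^k\leqslant\dim H^i_{X^+}(\gr N)^k.$$
\end{Prop}
\begin{proof}
For $m\geqslant m(s)$ the space on the left is a direct summand of
$$\Ext^i_A(K_m,N)^k=H^i\bigl(\Hom_B(F_\bullet,N)^k\bigr).$$
The complex $\Hom_B(F_\bullet,N)^k$ is filtered, and on each term the filtration is exhaustive and bounded from below.
The associated graded complex is $\Hom_{\bar B}(\gr F_\bullet,\gr N)^k$. So there is a convergent spectral sequence
\begin{equation}\label{eq:ss}
\Ext^\bullet_{\bar B}(\bar B/\bar B^{\geqslant m},\gr N)^k\Rightarrow\Ext^\bullet_A(K_m,N)^k.
\end{equation}
It remains to take $m$ large and apply Lemma \ref{Lem:stable}.
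\end{proof}

\subsection{Modules $P_s$}\label{SS_modules}
Now we apply the bound to the regular module.

\begin{Prop}\label{Prop:proj}
\begin{enumerate}
\item The complex $C_s$ is quasi-isomorphic to a module $P_s\in\Ocat_s$.
\item For $M\in\Ocat$ we have $\Hom_A(P_s,M)=M_s$ and $\Ext^i_A(P_s,M)=0$ for $i>0$.
\item The $A$-module $P_s$ has projective dimension at most $n$, and $\D P_s$ is a module in $\Ocat(A^{\op})$.
\item The category $\Ocat$ is nonzero.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Use Proposition \ref{Prop:bound} for $N=A$. By (A2) and (2) of Lemma \ref{Lem:local}, we get $\Ext^i_A(C_s,A)=0$ for $i\neq n$.
So $\D C_s$ is a module. It has a finite filtration by subquotients of the modules $\Ext^{n-q}_A(H^{-q}(C_s),A)$, $0\leqslant q\leqslant n$,
and hence lies in $\Ocat(A^{\op})$. By Lemma \ref{Lem:D}, the complex $C_s\cong\D(\D C_s)$ has cohomology only in non-negative degrees.
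By construction, it has cohomology only in non-positive degrees. So it is a module.

(2) We may assume that the weights of $M$ lie in a single coset of $\Z$. If this coset is not $s+\Z$, then $M_s=0$, and all
extensions vanish by (\ref{eq:degree}). Otherwise grade $M$ so that $M\in\Ocat_s$. By (\ref{eq:degree}), the extensions
live in degree $0$. Now use Lemma \ref{Lem:represent}.

(3) By Proposition \ref{Prop:bound} and (2) of Lemma \ref{Lem:local}, $\Ext^{n+1}_A(P_s,N)=0$ for every finitely generated graded
module $N$. Taking for $N$ the $(n+1)$st syzygy of $P_s$, we get the first claim. The second was obtained in the proof of (1).

(4) Choose $k$ with $H^n_{X^+}(\bar A)^k\neq0$ and consider (\ref{eq:ss}) for $N=A$ and $m\gg0$. The left hand side is nonzero in
cohomological degree $n$ and zero in degrees $n\pm1$. So $\Ext^n_A(K_m,A)\neq0$. Hence $K_m$ has a nonzero cohomology module, and this module lies in $\Ocat$.
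\end{proof}

By (2), the modules $P_s$ are projective in $\Ocat$, and every object is a quotient of a finite sum of them. Together with Lemma \ref{Lem:O},
this shows that $\Ocat$ is equivalent to the category of finite dimensional modules over the nonzero finite dimensional algebra
$\Lambda:=\End_A(\bigoplus_LP(L))^{\op}$. Here and below $L$ runs over the simple objects. Moreover,
\begin{equation}\label{eq:decomposition}
P_s\cong\bigoplus_LP(L)^{\oplus\dim L_s}.
\end{equation}
So every $P(L)$ is a direct summand of some $P_s$. In particular, projective resolutions in $\Ocat$ compute $\Ext_A^i$ between objects of $\Ocat$.
This proves (1) of Theorem \ref{Thm:main}.

\section{Proofs of the main theorems}\label{S_proofs}
\subsection{Extensions from $\Ocat$ to $\Ocat^-$}\label{SS_opposite}
Next we apply Proposition \ref{Prop:bound} to an object of the opposite category and let $s$ vary.

\begin{Prop}\label{Prop:opposite}
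Let $L\in\Ocat$ be simple and $N\in\Ocat^-(A)$. If $\Ext^i_A(P(L),N)\neq0$, then $d(L)\leqslant i\leqslant d(N)$.
\end{Prop}
\begin{proof}
Passing to a direct summand, we may assume that $N\in\Ocat^-_t$ for some $t$. By (\ref{eq:decomposition}) and (\ref{eq:degree}),
the weights of $L$ lie in $t+\Z$. For $k\in\Z$ the same two formulas and Proposition \ref{Prop:bound} give
\begin{align*}
\dim L_{t+k}&\leqslant\dim\Ext^i_A(P_{t+k},N)=\dim\Ext^i_A(P_{t+k},N)^k\\
&\leqslant\dim H^i_{X^+}(\gr N)^k.
\end{align*}
The module $\gr N$ is supported on $X^-$, so (3) of Lemma \ref{Lem:local} applies. Since $L\neq0$, we have
$H^i_{X^+}(\gr N)\neq0$, and therefore $i\leqslant d(N)$. Summing over $|k|\leqslant r$, we get
$\sum_{|k|\leqslant r}\dim L_{t+k}=O(r^i)$. By (1) of Lemma \ref{Lem:local} applied to $\gr L$, this forces $d(L)\leqslant i$.
\end{proof}

\subsection{The main inequality}\label{SS_inequality}
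Set $T(L):=\D P(L)$. By (3) of Proposition \ref{Prop:proj}, this is a module in $\Ocat(A^{\op})$.

\begin{Lem}\label{Lem:tilting}
Let $M'\in\Ocat(A^{\op})$. If $\Ext^j_{A^{\op}}(T(L),M')\neq0$, then $c(M')\leqslant j\leqslant c(L)$.
\end{Lem}
\begin{proof}
Set $N:=(M')^\vee\in\Ocat^-(A)$. The $A$-module $P(L)$ is finitely generated and has finite projective dimension. Hence
$\RHom_A(P(L),N)\cong T(L)\otimes^L_AN[-n]$. Combining this with Lemma \ref{Lem:Tor} for $A^{\op}$, we get
$$\Ext^j_{A^{\op}}(T(L),M')\cong\Tor_j^A(T(L),N)^*\cong\Ext_A^{n-j}(P(L),N)^*.$$
Proposition \ref{Prop:opposite} now gives $d(L)\leqslant n-j\leqslant d(N)=d(M')$.
\end{proof}

\begin{Prop}\label{Prop:inequality}
Let $M\in\Ocat$. If $\Ext^i_\Ocat(M,P(L))\neq0$, then $2c(M)\leqslant i\leqslant2c(L)$.
\end{Prop}
\begin{proof}
By (1) of Theorem \ref{Thm:main} and (1) of Lemma \ref{Lem:D},
$$\Ext^i_\Ocat(M,P(L))=\Ext^i_A(M,P(L))\cong\Ext^i_{A^{\op}}(T(L),\D M).$$
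The complex $\D M$ is bounded. So there are $a,j$ with $a+j=i$ such that $\Ext^j_{A^{\op}}(T(L),H^a(\D M))\neq0$.
Lemmas \ref{Lem:D} and \ref{Lem:tilting} yield
$$c(M)\leqslant a\leqslant c(H^a(\D M))\leqslant j\leqslant c(L).$$
Thus both $a$ and $j$ lie between $c(M)$ and $c(L)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Thm:main}}\label{SS_end}
Identify $\Ocat$ with the category of finite dimensional left $\Lambda$-modules. Using $\bullet^\vee$ and the linear duality, identify
the category of finite dimensional right $\Lambda$-modules with $\Ocat^-(A^{\op})$. In the latter category
$I(L)^\vee$ is the projective cover $P(L^\vee)$ of $L^\vee$, and $c(L^\vee)=c(L)$.

Apply Proposition \ref{Prop:inequality} to both categories. We see that the injective dimensions of $P(L)$ and of $P(L^\vee)$
are at most $2c(L)$. So the projective dimension of $I(L)$ is at most $2c(L)$, and $\Lambda$ has finite injective dimension on both sides.

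Now let $M\in\Ocat$ be nonzero. Choose a composition factor $L$ of $M$ with $c(L)=c(M)$. Since $\Lambda$ has finite injective dimension on both sides,
$$M\cong\RHom_{\Lambda^{\op}}(\RHom_\Lambda(M,\Lambda),\Lambda).$$
So there is $i$ such that $L$ is a composition factor of $\Ext^i_{\Lambda^{\op}}(E,\Lambda)$, where $E:=\Ext^i_\Lambda(M,\Lambda)$.
This means that $\Ext^i_{\Lambda^{\op}}(E,P(L^\vee))\neq0$. Proposition \ref{Prop:inequality} for $\Ocat^-(A^{\op})$ gives $i\leqslant2c(L)$.
As $E\neq0$, the same proposition for $\Ocat$ gives $i\geqslant2c(M)$. Hence $i=2c(M)=2c(L)$, and (2) is proved.

For $M=L$ this argument shows that the injective dimension of $P(L^\vee)$ is exactly $2c(L)$. This is also the projective dimension of $I(L)$.
Interchanging the two categories, we get the claim about $P(L)$. This proves (3).

Finally, $I(L)$ occurs in the $i$th term of the minimal injective resolution of $\Lambda$ only if $\Ext^i_\Lambda(L,\Lambda)\neq0$.
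In this case its projective dimension is $2c(L)\leqslant i$. This proves (4).\qed

\subsection{Proof of Theorem \ref{Thm:centralizer}}\label{SS_centralizer}
The first three conditions in (1) are equivalent by (3) of Theorem \ref{Thm:main}. The fourth says that $\Hom_\Lambda(L,\Lambda)\neq0$.
By (2) of Theorem \ref{Thm:main}, this holds exactly when $c(L)=0$. Since the socle of $\Lambda$ is nonzero, such $L$ exist, and so $H\neq0$.

Write $\Pi=\Lambda e$ for an idempotent $e\in\Lambda$. Then $H=e\Lambda e$ and $\V M=eM$. Let $\mathcal{I}$ be the class of finite direct sums
of modules $I(L)$ with $c(L)=0$. These modules $I(L)$ are the indecomposable summands of $(e\Lambda)^*$. We have $\V((e\Lambda)^*)=H^*$ and
$$\Hom_\Lambda(M,(e\Lambda)^*)=(eM)^*=\Hom_H(\V M,H^*).$$
So for any $I\in\mathcal{I}$ the $H$-module $\V I$ is injective, and
\begin{equation}\label{eq:Hom}
\Hom_\Ocat(M,I)\xrightarrow{\sim}\Hom_H(\V M,\V I).
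\end{equation}
By (1), the module $\Pi$ is injective, and all simple modules $L$ in its socle have $c(L)=0$. So $\Pi\in\mathcal{I}$, and $H=\V\Pi$ is injective
over itself. A basic self-injective algebra is Frobenius. This proves (2).

Let $P$ be projective, and let $0\rightarrow P\rightarrow I^0\rightarrow I^1\rightarrow\ldots$ be its minimal injective resolution.
By (2) of Theorem \ref{Thm:main}, we have $I^j\in\mathcal{I}$ for $j\leqslant2\kappa-1$. Since $\V$ is exact, the modules $\V I^j$ with $j\leqslant 2\kappa-1$
form the beginning of an injective resolution of $\V P$. Now (\ref{eq:Hom}) gives the required isomorphisms for $i\leqslant2\kappa-2$.
As $\kappa\geqslant1$, the case $i=0$ is always included. This proves (3).\qed

\begin{thebibliography}{KTWWY}
\bibitem[AZ]{AZ} M. Artin, J. Zhang. {\it Noncommutative projective schemes}. Adv. Math. 109 (1994), 228--287.
\bibitem[B]{B} A. Beauville. {\it Symplectic singularities}. Invent. Math. 139 (2000), 541--549.
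\bibitem[Bj]{Bj} J.-E. Bj\"ork. {\it The Auslander condition on Noetherian rings}. Lecture Notes in Math. 1404, Springer, 1989, 137--173.
\bibitem[BLPW]{BLPW} T. Braden, A. Licata, N. Proudfoot, B. Webster. {\it Quantizations of conical symplectic resolutions II:
category $\Ocat$ and symplectic duality}. With an appendix by I. Losev. Ast\'erisque 384 (2016), 75--179.
\bibitem[BH]{BH} W. Bruns, J. Herzog. {\it Cohen--Macaulay rings}. Cambridge University Press, 1993.
\bibitem[CM]{CM} K. Coulembier, V. Mazorchuk. {\it Some homological properties of category $\Ocat$. IV}. Forum Math. 29 (2017), 1083--1124.
\bibitem[E]{E} P. Etingof. {\it Symplectic reflection algebras and affine Lie algebras}. Mosc. Math. J. 12 (2012), 543--565.
\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier. {\it On the category $\Ocat$ for rational Cherednik algebras}.
Invent. Math. 154 (2003), 617--651.
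\bibitem[I]{I} R. Irving. {\it Projective modules in the category $\Ocat_S$: self-duality}. Trans. Amer. Math. Soc. 291 (1985), 701--732.
\bibitem[K]{K} D. Kaledin. {\it Symplectic singularities from the Poisson point of view}. J. Reine Angew. Math. 600 (2006), 135--156.
\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes, O. Yacobi. {\it On category $\Ocat$ for affine Grassmannian slices
and categorified tensor products}. Proc. Lond. Math. Soc. 119 (2019), 1179--1233.
\bibitem[KMM]{KMM} H. Ko, V. Mazorchuk, R. Mr{\leavevmode\rlap{\raise.45ex\hbox{\kern.22em-}}d}en.
{\it Some homological properties of category $\Ocat$, VI}. Doc. Math. 26 (2021), 1237--1269.
\bibitem[L1]{L1} I. Losev. {\it Derived equivalences for rational Cherednik algebras}. Duke Math. J. 166 (2017), 27--73.
\bibitem[L2]{L2} I. Losev. {\it On categories $\Ocat$ for quantized symplectic resolutions}. Compos. Math. 153 (2017), 2445--2481.
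\bibitem[M1]{M1} V. Mazorchuk. {\it Some homological properties of the category $\Ocat$}. Pacific J. Math. 232 (2007), 313--341.
\bibitem[M2]{M2} V. Mazorchuk. {\it Some homological properties of the category $\Ocat$, II}. Represent. Theory 14 (2010), 249--263.
\bibitem[MS]{MS} V. Mazorchuk, C. Stroppel. {\it Projective-injective modules, Serre functors and symmetric algebras}.
J. Reine Angew. Math. 616 (2008), 131--165.
\bibitem[So]{So} W. Soergel. {\it Kategorie $\Ocat$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}.
J. Amer. Math. Soc. 3 (1990), 421--445.
\bibitem[St]{St} C. Stroppel. {\it Category $\Ocat$: quivers and endomorphism rings of projectives}. Represent. Theory 7 (2003), 322--345.
\bibitem[W]{W} B. Webster. {\it Knot invariants and higher representation theory}. Mem. Amer. Math. Soc. 250 (2017), no. 1191.
\end{thebibliography}
\end{document}
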